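\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathcal{T}\!or}
\newcommand{\co}{\mathrm{H}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\coh}{\cat{Coh}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kw}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

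\begin{document}

\title[Lines on cubic fourfolds and twisted sheaves of rank two]{Lines on cubic fourfolds containing a plane and twisted sheaves of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic fourfolds, Clifford algebras, twisted sheaves}
\subjclass[2020]{14F08, 14J42, 14J60}

\begin{abstract}
We give a short proof of the theorem of Macr\`i and Stellari that, for a generic cubic fourfold containing a plane, the variety of lines is a moduli space of stable objects on a twisted K3 surface. One construction turns every line into a torsion-free twisted sheaf of rank two, whose stability is automatic. The same construction proves their birationality theorem for all cubic fourfolds containing a plane. No semi-orthogonal decomposition, wall-crossing or Torelli theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the proof of a theorem of Macr\`i and Stellari \cite{MS}, which describes the lines on a cubic fourfold containing a plane as stable objects on a twisted K3 surface. The method is to represent each line by a sheaf of the smallest possible positive rank.

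\smallskip

Let $Y\subseteq\PP^5$ be a \emph{cubic fourfold}, always assumed smooth. Its \emph{Fano variety of lines} $F(Y)$ is a smooth irreducible projective fourfold with trivial canonical bundle (\cite{AK,BD}). Suppose that $Y$ contains a plane $P$. The $3$-spaces through $P$ cut out residual quadric surfaces on $Y$. These are parametrized by $\PP^2$, and the singular ones by a sextic $C$ with at most nodes. The minimal resolution $S$ of the double plane branched along $C$ is a K3 surface, and the Clifford algebras of the quadrics define a class $\beta\in\Br(S)$ with $2\beta=0$. Consider the following condition.
\begin{itemize}
\item[$(\ast)$] The sextic $C$ is smooth and $\beta\neq0$.
\end{itemize}
It holds when $Y$ is \emph{very generic}, that is, when $P$ and the square of the hyperplane class generate the Hodge classes in $\co^4(Y,\ZZ)$ (see \cite[Sect.\ 1]{V} and \cite[Prop.\ 4.7]{Kuz2}). Thus it holds outside countably many divisors in the moduli space of cubic fourfolds containing a plane, which is the meaning of \emph{generic} in \cite{MS}.

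\begin{thm}\label{thm:main1}
If $Y$ satisfies $(\ast)$, then $F(Y)$ is isomorphic to a moduli space of Bridgeland stable objects in $\Db(S,\beta)$. These objects can be taken to be the stable $\beta$-twisted sheaves with a fixed Mukai vector of rank $2$.
\end{thm}

This contains \cite[Thm.\ 1.3]{MS}, which is proved there under $(\ast)$ and the further hypothesis that the polarization of $S$ is indecomposable. The Mukai vector and the stability conditions are written down in Section \ref{sec:iso}. On the way we recover the birationality statement of \cite[Thm.\ 1.4]{MS}.

\begin{thm}\label{thm:main2}
Let $Y$ be any cubic fourfold containing a plane. Then some smooth projective moduli space of stable $\beta$-twisted sheaves on $S$ is birational to $F(Y)$.
\end{thm}

For very generic $Y$, Macr\`i and Stellari obtain a birational map which is an isomorphism or a Mukai flop. By Theorem \ref{thm:main1}, one gets an isomorphism by choosing the moduli space suitably. They also describe the wall-crossing between $F(Y)$ and a moduli space of torsion sheaves; we neither use nor reprove that description.

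\medskip

The argument runs as follows. Clifford multiplication defines a functor $\Phi$ from $\Db(Y)$ to complexes of modules over the even Clifford algebra. A two-step vanishing argument, the same for all lines $l\subseteq Y$, shows that $\Phi$ takes the ideal sheaf $I_l$ to a torsion-free sheaf. On $S$ this sheaf has rank $2$. When $\beta\neq0$ there are no twisted sheaves of rank $1$, so it is stable. We obtain a morphism from $F(Y)$ to a four-dimensional moduli space, and linear algebra shows that it is injective on the lines disjoint from $P$. Both varieties have trivial canonical bundle, so the morphism is an isomorphism.

The substantial results we quote are the Azumaya property of even Clifford algebras, Yoshioka's theorem on moduli of twisted sheaves, and the existence of the standard stability conditions on a twisted K3 surface. They are general facts, unrelated to cubic fourfolds, and all three are also used in \cite{MS}.

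\medskip

We know of three earlier routes to \cite[Thm.\ 1.3]{MS}. The original one follows the lines through Kuznetsov's equivalence \cite{Kuz2} between $\Db(S,\beta)$ and a component of $\Db(Y)$. It distinguishes three positions of a line with respect to $P$, uses results on the K\"ahler cone of a hyperk\"ahler manifold, and then crosses a wall. The second uses the stability conditions on Kuznetsov's component constructed in \cite{BLMS}, for which Li, Pertusi and Zhao \cite{LPZ} realize the Fano variety of every cubic fourfold as a moduli space. It is more general, but it needs a Bogomolov inequality for Clifford modules on $\PP^3$, an analysis of walls, and again Kuznetsov's equivalence. The third obtains a birational model from the global Torelli theorem, as in \cite[Sect.\ 4]{Huy2}, and then appeals to the classification of the birational models of a moduli space in \cite{BM2}.

The result closest to our formulation is due to van Geemen and Kapustka \cite{vGK}. They use lattice theory and periods to realize hyperk\"ahler fourfolds with a suitable divisorial contraction as moduli spaces of twisted sheaves of rank $2$. For very generic $Y$, the lines on the residual quadrics form such a divisor in $F(Y)$, so the appearance of rank $2$ should not be regarded as new. What we have not found in the literature is the direct construction of the sheaves in Proposition \ref{prop:key}, and the proof it leads to.

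Several ingredients are borrowed. The kernel of $\Phi$ is Kuznetsov's \cite{Kuz1}. Up to twists and a shift, $\Phi$ is the functor of \cite[Sect.\ 2]{MS}; in the normalization used there, we transform $I_l(H)$ rather than $I_l$, where $H$ is the hyperplane class. The torsion sheaves of Lemma \ref{lem:disjoint} are those of \cite[Prop.\ 2.6]{MS}, and their geometry is closely related to \cite{HT,Bro}. The observation that twisted sheaves of minimal rank need no stability condition underlies \cite{HoS}.

\medskip

Section \ref{sec:lines} constructs the sheaves attached to lines. Section \ref{sec:bir} recalls what we need about twisted K3 surfaces and proves Theorem \ref{thm:main2}. Section \ref{sec:iso} proves Theorem \ref{thm:main1}. The ground field is $\CC$, points are closed, and modules are right modules.

\section{The Clifford algebra and the ideal sheaves of lines}\label{sec:lines}

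In this section $Y$ is an arbitrary cubic fourfold containing a plane $P$. We define $\Phi$ and apply it to the ideal sheaves of lines.

\subsection{The quadric fibration}\label{subsec:geometry}

Write $Y=\{g=0\}\subseteq\PP(V)$, $P=\PP(A)$ and $\PP^2=\PP(V/A)$. For $b\in\PP^2$, let $W_b\subseteq V$ be the preimage of the corresponding one-dimensional subspace of $V/A$. The spaces $W_b$ form a vector bundle $\kw$ of rank $4$ on $\PP^2$. A complement $A'$ of $A$ in $V$ gives a splitting
\[
\kw=(A\otimes\ko_{\PP^2})\oplus\ko_{\PP^2}(-1).
\]
For $a\in A$ and $0\neq x\in A'$ we can write $g(a+tx)=t\,q_x(a+tx)$. This defines a quadratic form $q$ on $\kw$ with values in $\ko_{\PP^2}(1)$, independent of the choice of $A'$. Its zero locus $\widetilde Y\subseteq\PP(\kw)$ is the blow-up of $Y$ along $P$. We also view $\widetilde Y$ inside $Y\times\PP^2$, as the closure of the graph of the projection $\pi\colon Y\setminus P\to\PP^2$. Its fibre over $b$ is the residual quadric $Q_b\subseteq Y\cap\PP(W_b)$.

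Since $\widetilde Y$ is smooth, $q$ has rank at least $2$ everywhere and its discriminant sextic $C$ has at most nodes (\cite[Prop.\ 1.2]{Bea}; see also \cite{V,Mo}).

\begin{lem}\label{lem:geometry}
{\rm (i)} A line $l\subseteq Y$ lies on $Q_b$ for at most one $b\in\PP^2$.

{\rm (ii)} The lines $l$ such that $l\cap P=\emptyset$ and $\pi(l)$ meets $C$ in six distinct points form a dense open subset $F^\circ\subseteq F(Y)$.
\end{lem}

\begin{proof}
(i) Suppose that $l\subseteq Q_b\cap Q_{b'}$, where $b=[x]$ and $b'=[x']$ are distinct. Then $l\subseteq\PP(W_b\cap W_{b'})=P$. On $A$ the form $q_x$ equals the derivative $\partial_xg$, and $\partial_ag$ vanishes for every $a\in A$. Hence the derivatives of $g$ in five independent directions vanish along $l$. The derivative in a sixth direction has a zero on $l$, which contradicts the smoothness of $Y$.

(ii) The conditions are open, so it suffices to find one such line. The universal line is smooth of dimension $5$ and surjects onto $Y$. By generic smoothness, the lines through a general point $y$ form a smooth complete intersection curve of type $(2,3)$ in $\PP(T_yY)\cong\PP^3$. This curve is irreducible and not planar. It therefore dominates $\PP(T_{\pi(y)}\PP^2)\cong\PP^1$ under the linear projection induced by $d\pi_y$. The lines through $y$ which meet $P$ lie in the centre of this projection. So a general line through $\pi(y)$ is the image of a line of $Y$ disjoint from $P$. It is transverse to $C$ because $C$ is reduced.
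\end{proof}

\subsection{The Clifford functor}\label{subsec:clifford}

We follow \cite[Sects.\ 3 and 4]{Kuz1}. Let $\bigoplus_{k\in\ZZ}\kb_k$ be the Clifford algebra of $q$. It is generated by $\kw$ in degree $1$ and by the central invertible sheaves $\ko_{\PP^2}(\pm1)$ in degrees $\pm2$, with relations $w\cdot w=q(w)$. Locally, after trivializing $\ko_{\PP^2}(1)$ and choosing any ordered basis of $\kw$, the eight square-free ordered monomials of even (resp.\ odd) length form a basis of $\kb_0$ (resp.\ $\kb_{-1}$). In particular, as an $\ko_{\PP^2}$-module,
\[
\kb_0\cong\ko_{\PP^2}\oplus\ko_{\PP^2}(-1)^{\oplus3}\oplus\ko_{\PP^2}(-2)^{\oplus3}\oplus\ko_{\PP^2}(-3),
\]
so that
\begin{equation}\label{eqn:cohB}
\co^0(\kb_0)\cong\co^2(\kb_0)\cong\CC,\qquad\co^1(\kb_0)=0.
\end{equation}

Pull these sheaves back to $\PP(\kw)$. Left multiplication by the tautological subbundle $\ko(-H)\subseteq\kw$ gives a morphism of $\kb_0$-modules
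\[
\delta\colon\kb_{-1}(-H)\longrightarrow\kb_0,\qquad\kk:=\mathrm{Coker}(\delta).
\]
The Clifford relation shows that $q$ annihilates $\kk$. Thus $\kk$ is a sheaf on $\widetilde Y$, and we regard it as a sheaf on $Y\times\PP^2$. The same relation shows that $\delta$ is invertible off $\widetilde Y$, so its restriction to each fibre $\PP(W_b)\cong\PP^3$ is injective. Hence $\kk$ is flat over $\PP^2$, and its fibre $\kk_b$ is a sheaf supported on $Q_b$ with a resolution
\[
0\longrightarrow\ko_{\PP^3}(-1)^{\oplus8}\longrightarrow\ko_{\PP^3}^{\oplus8}\longrightarrow\kk_b\longrightarrow0.
\]
This resolution has two consequences.
\begin{itemize}
\item[(A)] The sheaves $\kk_b(-H)$ and $\kk_b(-2H)$ have no cohomology.
\item[(B)] The sheaf $\kk_b$ has depth $2$ at each point of its support. By the Auslander--Buchsbaum formula, it has locally a free resolution of length $2$ on the smooth fourfold $Y$.
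\end{itemize}

Let $p_1$ and $p_2$ be the projections of $Y\times\PP^2$, and define
\[
\Phi\colon\Db(Y)\longrightarrow\Db(\PP^2,\kb_0),\qquad\Phi(N):=\mathrm{R}p_{2*}(\kk\lotimes p_1^*N).
\]
Pushing $\delta$ forward to $\PP^2$ gives $\Phi(\ko_Y)=\kb_0$. By base change, the derived fibre of $\Phi(N)$ at $b$ is $\mathrm{R}\Gamma(Y,\kk_b\lotimes N)$.

\subsection{The sheaves attached to a line}\label{subsec:lines}

For a line $l\subseteq Y$ with ideal sheaf $I_l\subseteq\ko_Y$, set
\[
G_l:=\Phi(I_l),\qquad T_l:=\Phi(\ko_l).
\]
The next proposition is the main step towards Theorem \ref{thm:main1}. Its proof begins with a device from \cite{GLP}: for the vanishing of higher cohomology, a complex which is exact off a curve is as good as a resolution.

\begin{prop}\label{prop:key}
For every line $l\subseteq Y$, the complex $G_l$ is a torsion-free sheaf. The $\kb_0$-modules $G_l$ form a flat family over $F(Y)$.
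\end{prop}

\begin{proof}
Fix $b\in\PP^2$ and let $\co^i_b:=\co^i(Y,\kk_b\lotimes I_l)$ be the cohomology of the derived fibre of $G_l$ at $b$.

\smallskip
\noindent\emph{Step 1: $\co^i_b=0$ for $i>0$.}
The four linear equations of $l$ give a truncated Koszul complex
\[
R:=\bigl[\ko_Y(-4H)\to\ko_Y(-3H)^{\oplus4}\to\ko_Y(-2H)^{\oplus6}\to\ko_Y(-H)^{\oplus4}\bigr],
\]
placed in degrees $-3,\dots,0$. Complete the augmentation to a triangle $R\to I_l\to R'$. The augmentation is surjective, and it is a quasi-isomorphism off $l$. So the cohomology sheaves of $R'$, and hence those of $\kk_b\lotimes R'$, lie in degrees $\leq-1$ and are supported on the curve $l$. Thus $\kk_b\lotimes R'$ has no hypercohomology in positive degrees.

The same is true of $\kk_b\otimes R$. Indeed, its terms in degrees $0$ and $-1$ have no cohomology by (A), and the other terms lie in degrees $\leq-2$ and are supported on a surface. The claim follows from the triangle.

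\smallskip
\noindent\emph{Step 2: $\co^i_b=0$ for $i<-1$, and $\co^{-1}_b=0$ unless $l\subseteq Q_b$.}
For $i<0$, the sequence $0\to I_l\to\ko_Y\to\ko_l\to0$ gives
\[
\co^i_b\cong\co^{i-1}(Y,\kk_b\lotimes\ko_l).
\]
By (B), the complex $\kk_b\lotimes\ko_l$ is locally a complex of free $\ko_l$-modules in degrees $-2,-1,0$. Hence $\co^i_b=0$ for $i<-1$, and
\[
\co^{-1}_b\cong\co^0\bigl(Y,\Tor_2^{\ko_Y}(\kk_b,\ko_l)\bigr).
\]
This $\Tor_2$ is locally a subsheaf of a free $\ko_l$-module, and it is supported on $l\cap Q_b$. So it vanishes unless $l\subseteq Q_b$.

\smallskip
By the two steps, $G_l$ is locally represented by a complex of free $\ko_{\PP^2}$-modules in degrees $-1$ and $0$. By Lemma \ref{lem:geometry}(i), it is a vector bundle in degree $0$ away from at most one point. The differential is then generically injective, hence injective, so $G_l$ is a sheaf of projective dimension at most $1$. Such a sheaf on a smooth surface has positive depth at every point, so it has no non-zero section supported at a point. Therefore $G_l$ is torsion-free.

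Finally, apply $\Phi$ relatively over $F(Y)$ to the ideal sheaf of the universal line. This gives a bounded complex of $\kb_0$-modules on $F(Y)\times\PP^2$ whose derived restriction to $\{l\}\times\PP^2$ is $G_l$. A complex whose derived restrictions to all the fibres of a flat morphism are sheaves is itself a sheaf, flat over the base (\cite[Lemma 3.31]{Huy1}).
\end{proof}

We need to know $G_l$ explicitly only when $l$ is disjoint from $P$.

\begin{lem}\label{lem:disjoint}
Assume that $l\cap P=\emptyset$, and let $L:=\pi(l)$.

{\rm (i)} There is an exact sequence of $\kb_0$-modules
\begin{equation}\label{eqn:GT}
0\longrightarrow G_l\longrightarrow\kb_0\longrightarrow T_l\longrightarrow0,
\end{equation}
and $T_l\cong\ko_L\oplus\ko_L(-1)^{\oplus3}$ as an $\ko_{\PP^2}$-module.

{\rm (ii)} Among the lines disjoint from $P$, the line $l$ is determined by the subsheaf $G_l\subseteq\kb_0$.
\end{lem}

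\begin{proof}
(i) At a point of $\widetilde Y$, the map $\delta$ is left multiplication by a vector $e\neq0$ with $e\cdot e=0$. Take $e$ as the first vector of a basis. Then the image of $\delta$ is spanned by the four even monomials beginning with $e$. So $\delta$ has constant rank on $\widetilde Y$, and $\kk$ is locally free there. As $\widetilde Y\to Y$ is an isomorphism near $l$, we get $T_l=\pi_*(\kk|_l)$.

Choose $A'$ with $l\subseteq\PP(A')$. Along $l\cong L$, the tautological subbundle is then the summand $\ko_L(-1)$ of $\kw|_L$. If $e$ is a local generator of this summand, we have
\[
T_l=\kb_0|_L\,/\,e\cdot\kb_{-1}|_L,
\]
and $\Phi(\ko_Y)\to\Phi(\ko_l)$ is the quotient map. This gives \eqref{eqn:GT}. If $a_1,a_2,a_3$ is a basis of $A$, the even monomials not involving $e$ are $1$ and the three products $a_ia_j$ with $i<j$. They identify $T_l$ with $\ko_L\oplus\ko_L(-1)^{\oplus3}$.

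(ii) Suppose that $l$ and $l'$ give the same subsheaf. The quotient has support $L$, so $\pi(l')=L$. For $b\in L$, let $e,e'\in W_b$ represent the points of $l$ and $l'$ over $b$. Comparing the fibres of the quotient at $b$ gives $e\cdot\kb_{-1}|_b=e'\cdot\kb_{-1}|_b$. Multiplying on the left by $e'$, we get $e'e\cdot\kb_{-1}|_b=0$. A non-isotropic vector of $W_b$ provides an invertible element in $\kb_{-1}|_b$, so $e'e=0$. If $e'$ and $e$ were independent, $e'e$ would belong to a monomial basis. Hence they are proportional for every $b\in L$, and $l=l'$.
\end{proof}

\section{Birationality and moduli spaces of torsion sheaves}\label{sec:bir}

We now move from $\PP^2$ to the K3 surface and prove Theorem \ref{thm:main2}. The sextic is still allowed to have nodes.

\subsection{The twisted K3 surface}\label{subsec:twisted}

We refer to \cite{C} for twisted sheaves. Let $f\colon S\to\PP^2$ be the natural map and $h$ the class of $f^*\ko_{\PP^2}(1)$, so that $h^2=2$. Let $U\subseteq\PP^2$ be the complement of the nodes of $C$, and put $S^\circ:=f^{-1}(U)$. On $U$ the form $q$ has corank at most $1$. By \cite[Prop.\ 3.13]{Kuz1}, it follows that $\kb_0|_U=f_*\ka$ for an Azumaya algebra $\ka$ of rank $4$ on $S^\circ$.

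The complement $\Delta:=S\setminus S^\circ$ is a disjoint union of smooth rational curves. So the last term of the residue sequence (\cite[Sect.\ 6]{Gr})
\[
0\longrightarrow\Br(S)\longrightarrow\Br(S^\circ)\longrightarrow\co^1(\Delta,\QQ/\ZZ)
\]
vanishes. Thus the class of $\ka$ extends uniquely to a class $\beta\in\Br(S)$, and $2\beta=0$. (An explicit Azumaya algebra on $S$ is constructed in \cite{Mo}; we do not need it.) Write $\ka=\mathcal{E}nd(E)$, where $E$ is a locally free $\beta$-twisted sheaf of rank $2$ on $S^\circ$. Morita theory gives an equivalence
\begin{equation}\label{eqn:morita}
\coh(S^\circ,\beta)\xrightarrow{\ \sim\ }\coh(U,\kb_0),\qquad N\longmapsto f_*\mathcal{H}om(E,N).
\end{equation}
It sends $E$ to $\kb_0$, multiplies ranks by $4$, and is compatible with torsion subsheaves and with flat families.

Fix a lift $B\in\co^2(S,\QQ)$ of $\beta$. By \cite[Sect.\ 1]{HS}, every $N\in\Db(S,\beta)$ has a Mukai vector $v^B(N)=(r,c,s)\in\co^*(S,\ZZ)$, where $r$ is the rank and $c-rB\in\NS(S)\otimes\QQ$. For a torsion sheaf, $c$ is the class of the support, counted with multiplicities. The Mukai pairing is
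\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's,
\]
and the Riemann--Roch formula reads $\chi(N,N')=-\langle v^B(N),v^B(N')\rangle$.

Gieseker stability of twisted sheaves is defined by the Hilbert polynomial $\chi(E_0,N(n\omega))$, where $\omega$ is a polarization and $E_0$ is a fixed locally free $\beta$-twisted sheaf on $S$. Let $M(u)$ be the moduli space of stable sheaves with Mukai vector $u$. We use the following case of a general theorem. Note that a vector of square $2$ is primitive.

\begin{thm}[Yoshioka]\label{thm:yoshioka}
Let $u=(r,c,s)$ be the Mukai vector of a twisted sheaf $N$ on a projective K3 surface, with $\langle u,u\rangle=2$. If $r=0$, assume that $s$ and $\chi(E_0,N)$ are positive. Then, for a generic polarization, $M(u)$ is a smooth irreducible projective fourfold with a holomorphic symplectic form.
\end{thm}

For $r>0$ this is \cite[Thm.\ 3.16]{Y}. For the version including $r=0$, which is needed only for Theorem \ref{thm:main2}, see \cite[Sect.\ 5 and Thm.\ 6.10]{BM1}.

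\subsection{Proof of Theorem \ref{thm:main2}}\label{subsec:proof2}

Let $l\in F^\circ$ and $L=\pi(l)$. Then $L\subseteq U$, and $f^{-1}(L)$ is a smooth connected curve of class $h$ contained in $S^\circ$. By Lemma \ref{lem:disjoint}(i), $T_l$ is a vector bundle of rank $4$ on $L$. Under \eqref{eqn:morita} it therefore corresponds to a twisted line bundle $N_l$ on $f^{-1}(L)$, which we view as a twisted sheaf on $S$. We have
\begin{equation}\label{eqn:w}
w:=v^B(N_l)=(0,h,s),\qquad\langle w,w\rangle=2,
\end{equation}
for some integer $s$. As at the end of the proof of Proposition \ref{prop:key}, the sheaves $T_l$ form a flat family over $F^\circ$. So do the $N_l$, and in particular $s$ does not depend on $l$.

For $n\gg0$, the vector $w_n=(0,h,s+2n)$ of $N_l(nh)$ satisfies the hypotheses of Theorem \ref{thm:yoshioka}. A twisted line bundle on an integral curve is stable for every polarization, so we obtain a morphism
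\[
F^\circ\longrightarrow M(w_n),\qquad l\longmapsto N_l(nh).
\]
Since $\Hom_{\kb_0}(\kb_0,T_l)=\co^0(T_l)\cong\CC$, the module $T_l$ determines the surjection in \eqref{eqn:GT} up to a scalar. By Lemma \ref{lem:disjoint}(ii), it determines $l$. We thus have an injective morphism between irreducible complex varieties of dimension $4$, and such a morphism is birational.\qed

\section{Isomorphisms and moduli spaces of sheaves of rank two}\label{sec:iso}

From now on $Y$ satisfies $(\ast)$. Then $S^\circ=S$, the class $h$ is ample, and we identify $\kb_0$-modules with $\beta$-twisted sheaves by \eqref{eqn:morita}. Ranks are taken on $S$.

The determinant of the double dual of a $\beta$-twisted sheaf of rank $r$ is an $r\beta$-twisted line bundle, so $r\beta=0$. As $\beta$ has order $2$, \emph{every $\beta$-twisted sheaf has even rank}. In particular, a torsion-free $\beta$-twisted sheaf of rank $2$ has no non-zero subsheaf of smaller rank, so it is stable for every polarization.

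\subsection{The isomorphism}\label{subsec:iso}

By Proposition \ref{prop:key}, the Mukai vector $v:=v^B(G_l)$ does not depend on $l\in F(Y)$. Taking $l\in F^\circ$ in \eqref{eqn:GT}, we find
\[
v=v^B(E)-w,
\]
which has rank $2$. We have $\chi(E,E)=\chi(\PP^2,\kb_0)=2$ by \eqref{eqn:cohB}, and $\chi(E,N_l)=\chi(\PP^2,T_l)=1$ by Lemma \ref{lem:disjoint}(i). Together with \eqref{eqn:w}, this gives
\[
\langle v,v\rangle=-\chi(E,E)+2\chi(E,N_l)+\langle w,w\rangle=2.
\]
By Theorem \ref{thm:yoshioka}, $M(v)$ is a smooth irreducible projective fourfold with trivial canonical bundle. It parametrizes all the torsion-free twisted sheaves with Mukai vector $v$.

\begin{prop}\label{prop:iso}
The map $l\mapsto G_l$ is an isomorphism $\gamma\colon F(Y)\to M(v)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:key}, $\gamma$ is a morphism defined on all of $F(Y)$. Let $l\in F^\circ$. Since $T_l$ has no higher cohomology, \eqref{eqn:GT} and \eqref{eqn:cohB} give $\co^2(\PP^2,G_l)\cong\CC$. By Serre duality on the twisted K3 surface,
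\[
\Hom_{\kb_0}(G_l,\kb_0)\cong\Ext^2_{\kb_0}(\kb_0,G_l)^\vee=\co^2(\PP^2,G_l)^\vee\cong\CC.
\]
So the isomorphism class of $G_l$ determines the subsheaf $G_l\subseteq\kb_0$, and hence the line $l$ by Lemma \ref{lem:disjoint}(ii). Thus $\gamma$ is injective on $F^\circ$, and therefore birational.

The Jacobian determinant of $\gamma$ is a non-zero section of the trivial line bundle $\omega_{F(Y)}\otimes\gamma^*\omega_{M(v)}^{-1}$, so it vanishes nowhere. Hence $\gamma$ is \'etale. Being also proper and birational, it is an isomorphism.
\end{proof}

\subsection{Stability conditions and proof of Theorem \ref{thm:main1}}\label{subsec:stab}

It remains to see that $M(v)$ is a moduli space of Bridgeland stable objects. We choose the stability conditions so that the central charge of $v$ has the least possible positive imaginary part. The same device is applied to spherical bundles in \cite[Lemma 5.5]{MS}.

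Write $v=(2,c_0,s_0)$ and put $D:=\frac12c_0-\frac14h\in B+\NS(S)\otimes\QQ$. For an object $N$ with Mukai vector $(r,c,s)$, set
\[
d(N):=(c-rD)\cdot h=c\cdot h-\frac r2\,(c_0\cdot h-1).
\]
Since $r$ is even, $d(N)$ is an integer. It equals $1$ when $v^B(N)=v$.

Let $\cat{T}$ consist of the twisted sheaves all of whose non-zero torsion-free quotients have $d>0$. Let $\cat{F}$ consist of the torsion-free twisted sheaves all of whose subsheaves have $d\leq0$. Let $\cat{A}\subseteq\Db(S,\beta)$ be the tilted heart, formed by the complexes $N$ with $\kh^{-1}(N)\in\cat{F}$, $\kh^0(N)\in\cat{T}$ and no other cohomology. For a rational number $m>1$, define
\[
Z_m(N):=\bigl\langle\exp(D+\sqrt{-1}\,mh),v^B(N)\bigr\rangle.
\]
Since $(mh)^2>2$, the pair $\sigma_m:=(Z_m,\cat{A})$ is a stability condition on $\Db(S,\beta)$. This is Bridgeland's construction \cite[Lemma 6.2 and Prop.\ 7.1]{Br}, in the twisted form of \cite[Sect.\ 3.1]{HMS}. We have $\mathrm{Im}\,Z_m=m\,d$. So $d\geq0$ on $\cat{A}$, and a non-zero object of $\cat{A}$ has the maximal phase $1$ exactly when $d=0$.

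\begin{lem}\label{lem:stab}
Every torsion-free twisted sheaf with Mukai vector $v$ lies in $\cat{A}$ and is $\sigma_m$-stable. Conversely, every $\sigma_m$-semistable object of $\cat{A}$ with Mukai vector $v$ is a torsion-free sheaf.
\end{lem}

\begin{proof}
Let $N$ be a torsion-free sheaf with Mukai vector $v$. Its only non-zero torsion-free quotient is $N$ itself, and $d(N)=1$. So $N\in\cat{T}$, and its phase is less than $1$. Let $0\to N'\to N\to N''\to0$ be exact in $\cat{A}$, with $N'$ and $N''$ non-zero. Then $N'$ is a sheaf in $\cat{T}$. It has positive rank, because it has a non-zero map to $N$. Hence $d(N')\geq1$ and $d(N'')=0$. So $N''$ has phase $1$, and $N$ is stable.

Conversely, let $N\in\cat{A}$ be semistable with Mukai vector $v$. The sheaf $\kh^0(N)$ has positive rank, so its quotient $N''$ by its torsion subsheaf satisfies $d(N'')\geq1$. The map $N\to N''$ is an epimorphism in $\cat{A}$, and its kernel has $d=0$. If this kernel were non-zero, it would have phase $1$ and destabilize $N$. Hence $N\cong N''$.
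\end{proof}

A family of complexes whose derived fibres are sheaves is a flat family of sheaves. This is again \cite[Lemma 3.31]{Huy1}, which is a local statement and so applies to twisted sheaves. By Lemma \ref{lem:stab}, the moduli functor of $\sigma_m$-stable objects of $\cat{A}$ with Mukai vector $v$ is therefore the moduli functor defining $M(v)$. So these objects have a moduli space $M^{\sigma_m}(v)$, and Proposition \ref{prop:iso} gives
\[
F(Y)\cong M(v)=M^{\sigma_m}(v)
\]
for every rational $m>1$. Theorem \ref{thm:main1} is proved.\qed

\begin{remark}\label{rmk:twist}
The Mukai vector used in \cite{MS} is $w=(0,h,s)$, and one can pass to it formally. The bundle $E$ is spherical by \eqref{eqn:cohB}, and $\chi(E,G_l)=1$. So the spherical twist in $E$ (\cite[Sect.\ 8.1]{Huy1}), followed by the shift $[1]$, is an autoequivalence of $\Db(S,\beta)$ sending $v$ to $v^B(E)-v=w$. It identifies $F(Y)$ with the moduli space of objects with Mukai vector $w$ which are stable for the image of $\sigma_m$.
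\end{remark}

\end{document}
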